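\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\ycal}{\mathcal{Y}}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Compact singularities of meromorphic families]{Compact singularities of meromorphic families of subvarieties and of mappings from holomorphically convex manifolds}
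\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold of any dimension. We prove that a meromorphic family of subvarieties of codimension at most $n$ in $X$, parametrized by the complement of a compact set in a Stein manifold of dimension $n\ge2$, extends outside a set of Hausdorff dimension zero. This set is empty if $H^1(X,\R)=0$. It is finite if $n=2$, or if the general member is irreducible and bimeromorphic to a K\"ahler manifold. We deduce an extension theorem for dominant meromorphic maps to $X$ from holomorphically convex K\"ahler manifolds. The bound on the codimension is optimal for every $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Holomorphic and meromorphic functions of $n\ge 2$ variables have no compact singularities, by the classical theorems of Hartogs and E.~E.~Levi. For meromorphic maps into a compact complex manifold $X$, the answer depends on $X$. Ivashkovich \cite{Iv-1} showed that Levi's theorem persists when $X$ is K\"ahler. Chazal \cite{Ch}, improving a result of K.~Stein, showed that it persists when $\dim X<n$. It can fail when $\dim X=n$, since the projection of $\C^n\sm\{0\}$ onto a Hopf manifold has an essential singularity at the origin. According to Ivashkovich and Shiffman \cite{IS}, nothing worse happens for $n=3$:
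\begin{quote}
{\it A meromorphic map to a compact three-fold $X$, defined on the connected complement of a compact set in a Stein three-fold, extends outside finitely many points, and small spheres about these points have homologically nontrivial images in $X$.}
\end{quote}
The case $n=2$ is in \cite{Iv-2}, and the question for larger $n$ is raised in \cite{IS} and \cite{Iv-4}. Families of analytic sets in K\"ahler manifolds were studied by Sarkis \cite{Sa}. Recently Neji \cite{Ne} gave volume criteria for extending finite-valued correspondences across a point.

In the theorem of \cite{IS} the target is no larger than the source, and the source is Stein. The goal of this paper is to relax both conditions. We allow the values of the map to be subvarieties of $X$, and we show that the relevant number is their codimension, not the dimension of $X$.

All manifolds in our statements are connected. A {\it meromorphic family} of subvarieties of $X$ over a manifold $G$ is an irreducible analytic set $Z\subset G\times X$ which projects onto $G$. Its {\it members} are the sets $Z(b)=\{x:(b,x)\in Z\}$, and its {\it codimension} is the codimension of the general member in $X$. A compact variety is in Fujiki's {\it class} $\ccal$ if it is a holomorphic image of a compact K\"ahler manifold.

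\begin{theo}\label{main}
Suppose that $M$ is a Stein manifold of dimension $n\ge2$, that $K\subset M$ is compact with $M\sm K$ connected, and that $X$ is a compact complex manifold of any dimension. Then every meromorphic family $Z$ over $M\sm K$ of subvarieties of codimension at most $n$ in $X$ extends to a meromorphic family $\wh Z$ over $M\sm S$, where $S\subset K$ is a compact set of Hausdorff dimension zero with the following properties.
\begin{enumerate}
\item[1)] If $U\Subset M$ is a smoothly bounded open set which meets $S$, and $\d U\cap S=\emptyset$, then the cycle $\wh Z(\d U)$ swept out by the members over $\d U$ is not homologous to zero in $X$.
\item[2)] The set $S$ is finite in each of the following cases:
\begin{enumerate}
\item[a)] $n=2$;
\item[b)] the general member is irreducible, and is either in class $\ccal$ or of dimension at most $2$;
\item[c)] $X$ has no nonzero closed holomorphic $1$-form.
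\end{enumerate}
\end{enumerate}
\end{theo}

The cycle $\wh Z(\d U)$ has real codimension one in $X$; it is defined precisely in \S1.

\begin{cor}\label{cor}
If in Theorem \ref{main} the codimension is less than $n$, or if $H^1(X,\R)=0$, then $Z$ extends over all of $M$.
\end{cor}

When the general member is a point, Theorem \ref{main} is the statement of \cite{IS} in all dimensions. We are chiefly concerned with members of positive dimension, for which $\dim X$ exceeds $n$ by an arbitrary amount. They allow us to treat mappings whose source is covered by compact subvarieties, so that no strictly pseudoconvex hypersurface surrounds $K$. We call a map {\it dominant} if its generic rank is the dimension of the target.

\begin{theo}\label{convex}
Suppose that $M$ is a holomorphically convex K\"ahler manifold whose Remmert reduction $\pi:M\to B$ satisfies $\dim B\ge2$, and that $K\subset M$ is compact with $M\sm K$ connected. Then every dominant meromorphic map $f$ from $M\sm K$ to a compact complex manifold $X$ extends meromorphically to $M\sm\pi^{-1}(\Sigma)$, where $\Sigma\subset\pi(K)$ is a compact set of Hausdorff dimension zero. If $B$ has at most isolated singularities, then $\Sigma$ has only finitely many accumulation points. If $H^1(X,\R)=0$, then $\Sigma$ is finite.
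\end{theo}

We show in \S6 that Theorem \ref{main} fails in codimension $n+1$ for every $n$, and that $\Sigma$ can be infinite even for locally biholomorphic maps between three-folds. We do not know whether $S$ is finite outside the cases (a)--(c).

The method of measuring slices with a Gauduchon form, and of reading the obstruction from a period, comes from \cite{Iv-2} and \cite{IS}. Lemma \ref{levi} is a variant of the lemma on meromorphic families in \cite{Iv-3}. In place of the continuity principle of those papers we use induction on $\dim X$, cutting the family by compact subvarieties of $X$. The same operation leads to finiteness.

\section{Reductions}

The induction forces us to allow singular parameter spaces. Let $B$ be an irreducible closed analytic subset of $\C^q$ of dimension $n\ge2$, and put $N=\dim X$. We denote by $\varpi$ and $p$ the projections of $\C^q\times X$ onto its factors. The {\it rank} of an irreducible analytic set is the generic rank of $\varpi$ on it.

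From now on, a {\it family} over an open set $G\subset B$ is an analytic set $Z\subset G\times X$ of pure dimension $N$, all of whose components have rank $n$. We let $\wt Z$ be a desingularization of $Z$, and we use the same symbols for maps and forms on $\C^q\times X$ and for their pull-backs to $\wt Z$.

A compact set $L\subset B$ is {\it negligible} if $h(L)$ is polar for some $h\in\ocal(\C^q)$ which is nonconstant on $B$. Its preimage in $\wt Z$ is then closed and pluripolar. So it is nowhere dense and disconnects no component.

\begin{prop}\label{polar}
Let $Z$ be a family over $B\cap\{|z|>1\}$. There is a smallest negligible set $S\subset\{|z|\le1\}$ such that $Z$ extends to a family over $B\sm S$. Every extension outside a negligible set is a restriction of this one. The set $h(S)$ is polar for every $h\in\ocal(\C^q)$, and $S$ has Hausdorff dimension zero.
\end{prop}

We call $S$ the {\it singular set}, and we denote the extension again by $Z$. A {\it piece} is an open and closed subset of $S$. Since $S$ is totally disconnected, each of its points lies in arbitrarily small pieces. A {\it cutoff} for a piece $S'$ is a function $\chi\in C_c^\infty(\C^q)$ with $0\le\chi\le1$ which equals $1$ near $S'$ and $0$ near $S\sm S'$. The form $d\chi$ has compact support on $\wt Z$, and we put
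$$\sigma(S')=[\,p_*(d\chi)\,]\in H^1(X,\R)\,.$$
Two cutoffs differ by a function with compact support on $\wt Z$. Hence $\sigma(S')$ depends only on $S'$, and it is additive in $S'$.

If $S'=U\cap S$, where $U$ is a bounded smooth open set whose boundary misses $S$, we may perturb $\d U$ to be transverse to $\varpi:\wt Z\to\C^q$. By Stokes' theorem, $\sigma(S')$ is up to sign the Poincar\'e dual of the cycle $Z(\d U):=p_*(\varpi^{-1}\d U)$. In particular, it is an integral class.

Let $\vcal(X)\subset H^1(X,\R)$ be the space of classes $[\Re\alpha]$, where $\alpha$ is a closed holomorphic $1$-form.

\begin{prop}\label{obstruction}
If $Z$ is irreducible, then $\sigma(S')\notin\vcal(X)$ for every nonempty piece $S'$.
\end{prop}

If $X$ is K\"ahler, then $\vcal(X)=H^1(X,\R)$, so that $S=\emptyset$.

\begin{prop}\label{finite}
Let $Z$ be irreducible. Then $S$ is finite in the cases {\rm(a)} and {\rm(c)} of Theorem \ref{main}. It is finite in case {\rm(b)} if $B$ has at most isolated singularities.
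\end{prop}

These propositions imply Theorem \ref{main} and Corollary \ref{cor}. Indeed, if the codimension is $n-k$, we replace $X$ by $X\times\PP^k$ and $Z$ by $Z\times\{\text{point}\}$, so that $\dim Z=\dim X$. We embed $M=B$ in $\C^q$ with $K\subset\{|z|<1\}$, and we apply Proposition \ref{polar} to the part of $Z$ over $\{|z|>1\}$. Let $\wh Z$ be the extension. The manifold $M\sm(K\cup S)$ is connected, and by Remmert's theorem every component of a family over it projects onto it. So $Z$ and $\wh Z$ coincide there. The minimality of $S$ gives $S\subset K$. Every component of $\wh Z$ contains $Z$, so $\wh Z$ is irreducible, and Propositions \ref{obstruction} and \ref{finite} apply. If $k>0$, then $p$ is everywhere degenerate and $\sigma=0$, whence $S=\emptyset$. The same holds if $H^1(X,\R)=0$.

\medskip
We shall use the following facts about analytic sets of pure dimension $d$ (see \cite{Ci}).
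\begin{enumerate}
\item[A)] A sequence of such sets with locally uniformly bounded volumes has a subsequence converging to such a set, possibly empty (Bishop).
\item[B)] If such a set is defined outside a closed set $F$ of zero $(2d-1)$-dimensional Hausdorff measure, its closure is analytic \cite{Sh}.
\item[C)] The closure is also analytic if $F$ is closed and complete pluripolar and the set has locally finite volume near $F$ (Bishop, Skoda, El Mir \cite{El}).
\end{enumerate}
For potential theory in the plane we refer to \cite{AG} and \cite{Ra}.

\section{Proof of Proposition \ref{polar}}

Let $\omega$ be a Gauduchon metric on $X$, so that $\Om=\omega^{N-1}$ satisfies $dd^c\Om=0$. Such metrics always exist \cite{Ga}. We normalize $d^c$ by $dd^c\log|t|=\delta_0$, and we write $\beta=dd^c|z|^2$.

Consider a family $Z$ over $B\sm L$, where $L$ is compact, and a function $\chi\in C^\infty_c(\C^q)$ with $0\le\chi\le1$ and $d\chi=0$ near $L$. Let $h\in\ocal(\C^q)$ be nonconstant on $B$, and let $Z_t$ be the divisor of $h-t$ on $\wt Z$. We also write $Z_t$ for its image in $Z$. Put
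$$E=h(L\cap\supp\chi)\,,\qquad \mu(t)=\int_{Z_t}\chi\,\Om\quad(t\notin E)\,,\qquad a=\int_{\wt Z}d\chi\wedge d^c\Om\,.$$

\begin{lem}\label{slices}
{\rm1)} We have $\mu=P-v$, where $P$ is continuous on $\C$, $v$ is harmonic on $\C\sm E$, and $v=a\log|t|+o(1)$ at infinity.

{\rm2)} There is a constant $C$ such that $\int_{Z_t}\chi\,(\omega+\beta)^{N-1}\le C(1+\mu(t))$ for all $t\notin E$.
\end{lem}

\begin{proof}
The map $t\mapsto\log|h-t|$ is continuous into $L^1_{\rm loc}(\wt Z)$. By the Poincar\'e--Lelong formula, the currents $[Z_t]$ vary continuously. Thus $\mu$ is continuous, and the mass of $Z_t$ on a given compact subset of $\wt Z$ is bounded independently of $t$.

1) The form $dd^c(\chi\Om)=d(d^c\chi\wedge\Om)+d\chi\wedge d^c\Om$ has compact support on $\wt Z$, and its integral is $a$. Therefore
$$P(t)=\int_{\wt Z}\log|h-t|\,dd^c(\chi\Om)$$
is continuous and equals $a\log|t|+o(1)$ at infinity. For a test function $\theta$ on $\C\sm E$ we have
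$$\int_\C\mu\,dd^c\theta=\int_{\wt Z}dd^c(\theta\circ h)\wedge\chi\Om=\int_{\wt Z}(\theta\circ h)\,dd^c(\chi\Om)=\int_\C P\,dd^c\theta\,.$$
So $v=P-\mu$ is harmonic. Finally, $\mu(t)=0$ for large $|t|$.

2) We integrate by parts in the manner of Chern, Levine and Nirenberg. Let $I_j=\int_{Z_t}\chi\,\beta^j\wedge\omega^{N-1-j}$. For $1\le j\le N-1$,
$$\int_{Z_t}dd^c(\chi|z|^2)\wedge\beta^{j-1}\wedge\omega^{N-1-j}=\int_{Z_t}\chi|z|^2\,\beta^{j-1}\wedge dd^c\omega^{N-1-j}\,.$$
The left side differs from $I_j$ by an integral over $\supp d\chi$, which is bounded. Since $X$ is compact, $C\omega^{l+1}-dd^c\omega^l$ is strongly positive for large $C$. Hence $I_j\le C(1+I_{j-1})$. As $I_0=\mu(t)$, the assertion follows.
\end{proof}

\begin{lem}\label{levi}
Let $L$ be a compact subset of a complex manifold $\ycal$, and let $L'$ be a neighborhood of $L$. Let $A\subset\C\times(\ycal\sm L)$ be analytic of pure dimension $d+1\ge2$, with the first coordinate $t$ nonconstant on each component. Suppose that for each $t$ in a set $F\subset\C$, the slice of $A$ over $t$ extends to an analytic set $A_t\subset\ycal$ of pure dimension $d$.

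Then for every $t_0\in F$ outside a polar set, there are a disk $\De$ about $t_0$ and an analytic subset of $\De\times\ycal$ of pure dimension $d+1$ which coincides with $A$ outside $\De\times L'$.
\end{lem}

\begin{proof}
We discard the components of $A_t$ contained in $L$. For compact $Q\subset\ycal$, put $F_Q=\{t\in F:A_t\cap Q=\emptyset\}$. The points of a plane set at which that set is thin form a polar set \cite[Ch.~7]{AG}. We apply this to $F_Q$ for the countably many finite unions $Q$ of closed balls from a countable base of $\ycal$. Thus, for $t_0\in F$ outside a polar set, $F_Q$ is non-thin at $t_0$ for every compact $Q$ disjoint from $A_{t_0}$.

Fix such a $t_0$. We say that a property holds for {\it nearby} $t$ if, for some such $Q$ and some $\varepsilon>0$, it holds for all $t\in F_Q$ with $0<|t-t_0|<\varepsilon$. Call $y\in\ycal$ {\it good} if some neighborhood $\De\times O$ of $(t_0,y)$ contains an analytic set $A'$ of pure dimension $d+1$, possibly empty, on no component of which $t$ is constant, and whose slices are $A_t\cap O$ for nearby $t$.

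The germ of $A'$ at $(t_0,y)$ is unique. Indeed, $t$ is open on each of its branches. So each branch meets any other such set in $d$-dimensional parts of infinitely many slices accumulating at $(t_0,y)$, and is therefore contained in it. Consequently, over a compact set of good points the germs glue to a single set $A'$ with the same property. Points outside $L$ are good, with $A'=A$. So are points outside $A_{t_0}$, with $A'=\emptyset$. It suffices to prove that every point is good.

\smallskip\noindent{\sl Step 1.} {\it Let $U\times D$ be a relatively compact polydisk in a chart, with $U\subset\C^d$ and $A_{t_0}\cap(\bar U\times\d D)=\emptyset$. If all points of $\{u_0\}\times\bar D$ are good for some $u_0\in U$, then all points of $U\times D$ are good.}

\smallskip
We may assume that $U$ is the unit polydisk and $u_0=0$. Over a small polydisk $\De\times U'$ about $(t_0,0)$, the set $A'$ is a branched covering with sheets $w_1,\dots,w_k\in D$, where $k\ge0$. For $t\ne t_0$ close to $t_0$, these sheets are distinct over the general point of $\{t\}\times U'$. For nearby $t$, the set $A_t\cap(U\times D)$ is a branched covering of $U$ which agrees with $A'$ over $U'$, so it also has $k$ sheets.

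Each coefficient $c(t,u)$ of the polynomial $\prod_j(\xi_0+\langle\xi,w_j\rangle)$ is thus holomorphic on $\De\times U'$, and for nearby $t$ it extends holomorphically to $U$. Write $c=\sum c_I(t)u^I$. By the Cauchy estimates, the subharmonic functions $|I|^{-1}\log|c_I|$ are uniformly bounded above near $t_0$. Their upper limit $g$ satisfies $g(t)\le0$ for nearby $t$. Its upper regularization $g^*$ equals $g$ outside a polar set, so non-thinness gives $g^*(t_0)\le0$. By Hartogs' lemma, $c$ extends to a neighborhood of $\{t_0\}\times U$. The extended polynomial is still a product of linear forms, since this is a closed algebraic condition. It defines a branched covering whose slices are $A_t$ for nearby $t$.

\smallskip\noindent{\sl Step 2.} At a regular point of $A_{t_0}$, choose a chart in which $A_{t_0}=U\times\{0\}$. Step 1 shows that the good points form an open and closed subset of $\Reg A_{t_0}$. Every component of $A_{t_0}$ has points outside $L$, so all regular points are good. At a singular point, choose $U\times D$ as in Step 1, with $u_0$ outside the projection of $\Sing A_{t_0}$. Then Step 1 applies again.
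\end{proof}

We now prove Proposition \ref{polar}. Fix $h$ nonconstant on $B$. For open $W\subset\C$ we have:

\smallskip\noindent$(*)$ {\it Every component of a family over $B\cap h^{-1}(W)$, or over the part of this set where $|z|>1$, is unbounded.}

\smallskip\noindent Indeed, its projection is analytic of dimension $n\ge2$. So the projection meets a level set of $h$ in a closed analytic subset of $\C^q$, respectively of $\{|z|>1\}$, of positive dimension. This subset is unbounded by the maximum principle.

Thus such a family is determined by its part where $|z|$ is large. Hence there is a largest open set $W$ such that $Z$ extends over $B\cap h^{-1}(W)$. The set $E=\C\sm W$ is contained in $h(B\cap\{|z|\le1\})$. We apply Lemma \ref{slices} with $L=B\cap h^{-1}(E)\cap\{|z|\le1\}$ and with $\chi=1$ near the closed unit ball.

Let $F$ be the set of $t_0\in\d W$ at which $v$ does not tend to $-\infty$. For $t_0\in F$, the function $\mu$ is bounded on a sequence $t_j\to t_0$. By Lemma \ref{slices}(2) and (A), a subsequence of $Z_{t_j}$ converges to an analytic set. Since $h$ is open on $\wt Z$, the limit equals $Z_{t_0}$ where $|z|>1$. We apply Lemma \ref{levi} to the graph of $h$ on $Z$, with $\ycal=\C^q\times X$. For $t_0\in F$ outside a polar set, we get an analytic set in $\De\times\ycal$ which equals this graph for $|z|>2$. Its components which meet $\{|z|>2\}$ lie in $\{t=h(z),\ z\in B\}$ and have rank $n$. By $(*)$ they extend $Z$ over $B\cap h^{-1}(\De)$, which is impossible since $t_0\notin W$. So $F$ is polar.

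Let $W_\infty$ be the unbounded component of $W$. If $\d W_\infty$ were not polar, $W_\infty$ would have a Green function $g$ with pole at infinity. Since $v\le P$, the harmonic function $v-ag$ would be bounded above, with limit $-\infty$ at all boundary points outside a polar set. This contradicts the extended maximum principle. So $\d W_\infty$ is polar and does not separate the plane. Hence $E=\d W_\infty$ is polar, and $L$ is negligible.

Now consider extensions outside two negligible sets $L_1$ and $L_2$. By $(*)$, every component of either one meets $\{|z|>1\}$. It stays irreducible when the part over $L_1\cup L_2$ is removed, so the two extensions agree outside $L_1\cup L_2$. All such extensions therefore glue to one over $B\sm S$, where $S$ is the intersection of the corresponding negligible sets. By the above, $h(S)$ is polar for every $h$.

If $S$ had positive Hausdorff dimension, it would carry a probability measure $m$ of finite logarithmic energy, by Frostman's lemma. The average of $\log|h(z-z')|$ over the linear forms $h$ of norm one is $\log|z-z'|$ plus a constant. So $h_*m$ would have finite energy for some $h$, although $h(S)$ is polar. \qed

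\section{Proof of Proposition \ref{obstruction}}

For $\kappa\in H^1(X,\R)$ and a Gauduchon metric $\omega$, put $\deg_\omega\kappa=\int_X\kappa\wedge d^c\omega^{N-1}$.

\begin{lem}\label{dual}
A class $\kappa$ lies in $\vcal(X)$ if and only if $\deg_\omega\kappa=0$ for every Gauduchon metric $\omega$.
\end{lem}

\begin{proof}
Represent $\kappa$ by a smooth closed form. Then $d^c\kappa$ is a closed $(1,1)$-form, and $\deg_\omega\kappa=\pm\int d^c\kappa\wedge\omega^{N-1}$. Every strictly positive $(N-1,N-1)$-form is the $(N-1)$-st power of a metric \cite{Mi}. So the powers of Gauduchon metrics span all real $dd^c$-closed forms of this bidegree. By the duality between Bott--Chern and Aeppli cohomology \cite{Sc}, all degrees vanish if and only if $d^c(\kappa-du)=0$ for some smooth real function $u$. This means that $\kappa-du$ is the real part of a closed holomorphic form.
\end{proof}

Let $S'$ be a piece with cutoff $\chi$. We apply Lemma \ref{slices} with $L=S$ and any $h$ which is nonconstant on $B$. Then $E=h(S')$ is polar and $a=\deg_\omega\sigma(S')$. Since $v\le P$, the function $v$ extends subharmonically to $\C$, and $a$ is its Riesz mass. Hence
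\begin{equation}\label{positive}
\deg_\omega\sigma(S')\ge0\,.
\end{equation}
If $a=0$, then $v$ is bounded above and therefore constant. Thus
\begin{equation}\label{bounded}
\deg_\omega\sigma(S')=0\quad\Longrightarrow\quad\mu\text{ is bounded on }\C\sm E\,.
\end{equation}
In all cases $\mu$ is locally integrable. Integrating Lemma \ref{slices}(2) in $t$, for each coordinate function $h$ which is nonconstant on $B$, we obtain
\begin{equation}\label{mixed}
\int_{\wt Z}\chi\,\beta\wedge(\omega+\beta)^{N-1}<\infty\,.
\end{equation}
The remaining term of the volume is
$$\int_{\wt Z}\chi\,\omega^N=\int_X\nu\,\omega^N\,,\qquad\text{where}\quad\nu(x)=\sum_{(z,x)\in Z}\chi(z)\,.$$
The next lemma is a form of the first main theorem of value distribution theory.

\begin{lem}\label{valence}
If $S'\ne\emptyset$, then $\nu(x)=\infty$ for almost every $x\in X$.
\end{lem}

\begin{proof}
Let $e_0$ be an Evans potential of $E$, that is, the logarithmic potential of a probability measure on $E$ which equals $-\infty$ on all of $E$. Put $e=v+e_0$. Then $e$ is harmonic off $E$, it tends to $-\infty$ at $E$, and
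$$\int_{\{-2j<e<-j\}}de\wedge d^ce=(a+1)j\,.$$
Let $\theta_j=\vartheta(e/j)$, where $\vartheta:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The measures $|dd^c\theta_j|$ and $d\theta_j\wedge d^c\theta_j$ have mass $O(1/j)$. On their supports, $\mu=P-e+e_0\le C+2j$.

The function $\chi_j=\chi\cdot(\theta_j\circ h)$ has compact support on $\wt Z$. We claim that the mass of $dd^c\chi_j\wedge\Om$ is bounded. This is clear for the term containing $dd^c\chi$. The term containing $dd^c\theta_j$ has mass $\int\mu\,|dd^c\theta_j|=O(1)$. The cross terms are $O(j^{-1/2})$ by the Cauchy--Schwarz inequality, because the slices have bounded mass over $\supp d\chi$.

Put $u_j=p_*\chi_j$, so that $0\le u_j\le\nu$ almost everywhere. The operator $u\mapsto dd^cu\wedge\Om$ on $X$ is elliptic and its kernel consists of the constants. Its Green operator is bounded from measures to $L^1$. Hence $\|u_j-\bar u_j\|_{L^1}\le C$, where $\bar u_j$ is the mean of $u_j$.

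Suppose that $\nu$ is finite on a set of positive measure. Then the means $\bar u_j$ are bounded, and $\int_{\wt Z}\chi\,\omega^N<\infty$ by Fatou's lemma. By (\ref{mixed}), $Z$ has finite volume near $S'\times X$. We apply (C) to the complete pluripolar set $\{h\in E\}$, which is nowhere dense in $Z$. It follows that $Z$ extends across $S'$, contrary to the minimality of $S$.
\end{proof}

In particular, if $S\ne\emptyset$, then $p:\wt Z\to X$ is generically locally biholomorphic, and the closure of $Z$ contains $S\times X$.

We assume $S\neq\emptyset$ and describe how to cut $Z$ by a subvariety of $X$. Let $\Xi\subset\wt Z$ be a proper analytic subset outside which $\wt Z\to Z$ is an isomorphism and $p$ is locally biholomorphic. Its image $\ncal=p(\Xi)$ is a countable union of locally closed submanifolds of dimension less than $N$. A holomorphic map $\iota:Y\to X$ from a compact connected manifold of positive dimension is {\it admissible} if $\iota^{-1}(\ncal)$ has measure zero. For such a map, put
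$$Z_Y=\{(z,y)\in(\C^q\sm S)\times Y:(z,\iota(y))\in Z\}\,.$$
A component $T$ of $Z_Y$ is {\it essential} if its projection to $Y$ has generic rank $\dim Y$. The map $Z_Y\to Y$ is locally biholomorphic at all points lying outside $\iota^{-1}(\ncal)$, so $\dim T=\dim Y$. We define $\sigma_T(S')\in H^1(Y,\R)$ and the counting function $\nu_T$ on $Y$ in the same way as for $Z$.

If $T$ has rank $0$, then $\sigma_T=0$. If $T$ has positive rank, the closure $B_T$ of $\varpi(T)$ is an irreducible analytic subset of $\C^q$ by (B), so $T$ is unbounded. Only finitely many such $T$ meet a given ball containing $S$, since each of them must meet its boundary. If the rank is at least $2$, then $T$ is a family over $B_T\sm S$ with target $Y$. Its singular set $S_T$ is contained in $S$, and $\sigma_T(S')$ is the class of its piece $S'\cap S_T$.

\begin{lem}\label{restrict}
If $\iota$ is admissible, then $\iota^*\sigma(S')=\sum_T\sigma_T(S')$, where $T$ runs over the essential components.
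\end{lem}

\begin{proof}
The set $\ncal_0=p(\Xi\cap\supp d\chi)$ is compact. Outside $\ncal_0$, the current $p_*(d\chi)$ is a smooth form, the sum of $d\chi$ over finitely many local sheets of $Z$. These sheets pull back to local sheets of the essential components. So the two classes agree on $Y\sm\iota^{-1}(\ncal_0)$. The closed set $\iota^{-1}(\ncal_0)$ lies in a countable union of nowhere dense locally analytic sets, so it has Hausdorff codimension at least $2$. Every loop in $Y$ can be moved off it, and the classes agree on $Y$.
\end{proof}

We prove Proposition \ref{obstruction} by induction on $N$, for all $B$ at once. Suppose that $S'\ne\emptyset$ and $\sigma(S')\in\vcal(X)$. By Lemma \ref{dual} and (\ref{bounded}), $\mu$ is bounded for every choice of $h$.

\medskip\noindent{\it Case 1.\/} $X$ has no nonconstant meromorphic function.

By Krasnov's theorem \cite{Kr}, $X$ contains only finitely many irreducible hypersurfaces $D_1,\dots,D_l$. Fix $h$, a point $b\in S'$, and a neighborhood $U$ of $S'$ on which $\chi=1$. Put $t_0=h(b)$.

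Let $x\in X$. There are points $(z_j,x_j)\in Z$ tending to $(b,x)$, and we may take them with $t_j=h(z_j)\notin E$. By Lemma \ref{slices}(2) and (A), a subsequence of $Z_{t_j}$ converges in $U\times X$ to an analytic set $A\ni(b,x)$ of pure dimension $N-1$. Outside $S\times X$ it equals $Z_{t_0}$. Since $S$ is totally disconnected, a component of $A$ either has the form $\{s\}\times D_i$ with $s\in S$, or meets $S\times X$ in a nowhere dense set. The union $A_0$ of the components of the second kind is the closure of $Z_{t_0}$ in $U\times X$, so it does not depend on $x$. Thus $X$ is the union of the $D_i$ and of the proper analytic subset $\{x:(b,x)\in A_0\}$. This is absurd.

\medskip\noindent{\it Case 2.\/} $X$ has a nonconstant meromorphic function $\phi$.

Let $r+1$ be the generic rank of $(\varpi,\phi\circ p)$ on $\wt Z$. Since $n\ge2$, we have $1\le r\le N-1$. We enlarge $\Xi$ so that this map is holomorphic of rank $r+1$ outside $\Xi$. Let $X'\to X$ be a modification, with $X'$ smooth, on which $\phi$ becomes a holomorphic map to $\PP^1$. By the theorems of Sard and Fubini, almost every fiber is smooth, and for each of its components $Y$ the map $\iota:Y\to X$ is admissible and generically an embedding.

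At its general point, an essential component $T$ of $Z_Y$ is a level set of $\phi\circ p$ in $Z$. Hence $T$ has rank $r$, and only finitely many $T$ meet $\supp\chi\times Y$. We claim that each $\nu_T$ is finite almost everywhere.

Suppose that $r\ge2$. By Lemma \ref{restrict}, $\sum\sigma_T(S')\in\vcal(Y)$. By (\ref{positive}), each term has nonnegative degree for every Gauduchon metric on $Y$. So by Lemma \ref{dual} each term lies in $\vcal(Y)$. The inductive hypothesis gives $S'\cap S_T=\emptyset$. Then $T$ extends analytically over $\supp\chi$, and $\nu_T$ is integrable.

Suppose that $r=1$, as is always the case when $N=2$. Choose $h$ which vanishes on the curve $B_T$ but not on $B$. Then $T$ maps generically injectively into the slice $Z_0$. By the continuity of the currents $[Z_t]$ on $\wt Z$,
$$\int_Y\nu_T\,\iota^*\Om\le\int_{Z_0}\chi\,\Om\le\liminf_{t\to0,\ t\notin E}\mu(t)<\infty\,.$$
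The form $\iota^*\Om$ is positive almost everywhere, so the claim holds here too.

Thus $\nu\circ\iota=\sum\nu_T$ is finite almost everywhere on almost every fiber. By Fubini's theorem, $\nu$ is finite almost everywhere on $X$. This contradicts Lemma \ref{valence}. \qed

\section{Proof of Proposition \ref{finite}}

There is no reason for the periods of $d^c\Om$ to form a discrete group. So their positivity does not by itself bound the number of pieces, and we use the following criterion.

\begin{lem}\label{count}
Let $\Lambda\subset H^1(X,\R)$ be a subspace with $\Lambda\cap\vcal(X)=0$. Suppose that all but finitely many points of $S$ lie in arbitrarily small pieces $S'$ with $\sigma(S')\in\Lambda$. Then $S$ is finite.
\end{lem}

\begin{proof}
By Lemma \ref{dual}, there are finitely many Gauduchon metrics $\omega_i$ such that $\sum_i|\deg_{\omega_i}|$ is a norm on $\Lambda$. This norm is at least some $\delta>0$ on the nonzero integral classes of $\Lambda$. Suppose that $k$ disjoint nonempty pieces have their classes in $\Lambda$. These classes are nonzero by Proposition \ref{obstruction}. Additivity and (\ref{positive}) give $k\delta\le\sum_i\deg_{\omega_i}\sigma(S)$.
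\end{proof}

Taking $\Lambda=H^1(X,\R)$ proves case (c). We prove (a) by induction on $N$, and then (b), by a common argument. We assume $S\ne\emptyset$.

\medskip\noindent{\sl Step 1.} {\it In case {\rm(a)} we may also assume that $B$ has at most isolated singularities and that the general member is irreducible.}

\smallskip
Let $\wt Z\to B_1\to B\sm S$ be the Stein factorization. By the purity of the branch locus, the finite map is unramified outside $\Sing B$ and a curve $C\subset B\sm S$. The closure $\bar C$ is analytic by (B). Since $S$ has Hausdorff dimension zero, removing it does not change the fundamental group of $\Reg B\sm\bar C$. So the covering extends to this manifold. By the Grauert--Remmert theorem \cite{GR}, $B_1$ then extends to a normal surface $B_2$ which is finite over $B$.

The surface $B_2$ is Stein. By \cite{Na}, we can adjoin further functions to $z$ so as to map $B_2$ properly and injectively into some $\C^{q'}$, immersively at its regular points. The image of $\wt Z$ in $\C^{q'}\times X$ is a family of the required kind, defined outside the preimage of $S$. If its singular set is finite, then projecting its extension to $B\times X$ shows that $S$ is finite.

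\medskip\noindent{\sl Step 2.} {\it We cut $Z$ by its own members.}

\smallskip
Since $p$ is generically locally biholomorphic, Fubini's theorem on $\wt Z$ gives:

\smallskip\noindent$(**)$ {\it A set of measure zero in $X$ meets $Z(b)$ in a set of measure zero in $Z(b)$, for almost every $b\in B$.}

\smallskip
Suppose first that the members have positive dimension. For general $b$, choose a holomorphic surjection $\iota_b:Y_b\to Z(b)$ from a compact connected manifold. We take $Y_b$ K\"ahler if $Z(b)$ is in class $\ccal$, and a desingularization otherwise. By $(**)$, $\iota_b$ is admissible for almost every $b$.

Every essential component $T$ of $Z_{Y_b}$ of rank at least $2$ has a finite singular set. If $Y_b$ is K\"ahler, this set is empty by Proposition \ref{obstruction}. Otherwise, in case (a), $T$ has rank $2$ and $\dim Y_b<N$, so the inductive hypothesis applies. In case (b) we have $\dim Y_b\le2$, so $T$ has rank $2$ and (a) applies.

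Let $F_b$ be the union of these singular sets. Let $C_b$ be the union of those curves $B_T$, for essential $T$ of rank $1$, which meet $S$. Both unions are finite. By Lemma \ref{restrict}, applied with a cutoff supported close to $S'$,
\begin{equation}\label{vanish}
\iota_b^*\sigma(S')=0\qquad\text{whenever}\quad S'\cap(F_b\cup C_b)=\emptyset\,.
\end{equation}
Moreover, for each component $C$ of $C_b$, the set $p(\varpi^{-1}C)$ contains a subset of positive measure of $Z(b)$, because $T$ is essential.

The kernel of $\iota_b^*$ on $H^1(X,\R)$ is a rational subspace, and there are only countably many of these. So it is a fixed subspace $\Lambda$ for all $b$ in a set $G$ of positive outer measure, on which we may assume $\iota_b$ admissible. Fix $b\in G$. The set $p(\varpi^{-1}C_b)$ has measure zero in $X$. By $(**)$ and the preceding remark, there is $b'\in G$ such that $C_b$ and $C_{b'}$ have no common component. Then
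$$F=F_b\cup F_{b'}\cup(S\cap C_b\cap C_{b'})$$
is finite. By (\ref{vanish}), every sufficiently small piece containing a given point of $S\sm F$ has its class in $\Lambda$.

If the general member is a point, the same conclusion holds trivially with $\Lambda=H^1(X,\R)$, with $F=\emptyset$, and with $G$ the set of general points of $B$. In either case, Lemma \ref{count} completes the proof if $\Lambda\cap\vcal(X)=0$.

\medskip\noindent{\sl Step 3.} {\it If $\Lambda\cap\vcal(X)\ne0$, then $S\subset\Sing B$.}

\smallskip
Let $\alpha\ne0$ be a closed holomorphic $1$-form with $[\Re\alpha]\in\Lambda$. For $b\in G$, the form $\iota_b^*\Re\alpha$ has a pluriharmonic primitive on the compact manifold $Y_b$, so $\iota_b^*\alpha=0$. By analytic continuation, $p^*\alpha$ vanishes along all general fibers of $\varpi:\wt Z\to B$. (This is automatic if these fibers are points.) The general fibers are compact and connected. Hence $p^*\alpha=\varpi^*\alpha_0$, where $\alpha_0$ is a holomorphic $1$-form on $\Reg B\sm S$ minus the critical values of $\varpi$.

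Over a general point of a hypersurface $\{z_1=0\}$ of critical values, $\varpi$ has a local multisection given by $z_1=\zeta^k$. The pull-back of $\alpha_0$ under this substitution is holomorphic, so $\alpha_0$ itself is holomorphic there. By Hartogs' theorem, $\alpha_0$ extends across the remaining critical values and across $S\cap\Reg B$.

Suppose that $S$ meets $\Reg B$. Take a small nonempty piece in $\Reg B$, with a cutoff whose support misses $\Sing B$. Then $i\alpha\wedge\bar\alpha\le C\beta$ on the part of $\wt Z$ over $\supp\chi$, and (\ref{mixed}) gives
$$\int_X\nu\;i\alpha\wedge\bar\alpha\wedge\Om\le C\int_{\wt Z}\chi\,\beta\wedge\Om<\infty\,.$$
So $\nu$ is finite almost everywhere, contrary to Lemma \ref{valence}. Thus $S\subset\Sing B$, and $S$ is finite. \qed

\section{Proof of Theorem \ref{convex}}

We first extend the family of images of the fibers of $\pi$. We then recover $f$ from its inverse, which takes values in a K\"ahler space. For this we use the theorem of Ivashkovich that a meromorphic map from a domain in $\C^N$ to a holomorphically convex K\"ahler manifold extends meromorphically to the envelope of holomorphy (\cite{Iv-1}; see also \cite[Theorem~2.2 and \S6]{Iv-4}).

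We replace $B$ by a connected, relatively compact Stein neighborhood of $\pi(K)$, and embed it in $\C^q$ with $\pi(K)\subset\{|z|<1\}$. A connected normal Stein space of dimension at least two has one end. Hence $M^+=\{|\pi|>1\}$ is connected, and $M\sm K$ is still connected.

Let $\Gamma$ be the graph of $f$ over $M^+$, and let $Z$ be its image in $B\times X$. Then $Z$ is irreducible, and $\dim Z\ge\dim X$ because $f$ is dominant. As in \S1, we multiply $X$ by a projective space to obtain equality. The general member $Z(b)$ is a meromorphic image of the compact connected K\"ahler manifold $\pi^{-1}(b)$, so it is irreducible and in class $\ccal$. By Propositions \ref{polar}--\ref{finite}, $Z$ extends to an irreducible family over $B\sm S$. The set $S$ has Hausdorff dimension zero. It is finite if the singularities of $B$ are isolated, and empty if $H^1(X,\R)=0$. So it suffices to find $\Sigma$ whose accumulation points all lie in $S$.

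The general fibers of $\Gamma\to Z$ are compact cycles in the fibers of $\pi$. They define a meromorphic map $\Phi$ from $\wt Z\cap\{|z|>1\}$ to the relative cycle space of $M$ over $B$ \cite{Ba}. Since $M$ is K\"ahler, this space is K\"ahler \cite{Va} and its components are proper over $B$ \cite{Fu}. We lift $\Phi$ to a desingularization $\ycal$ of the smallest analytic subset containing its image. The part of $\ycal$ over any ball of $\C^q$ is holomorphically convex and K\"ahler.

Let $h$ be a linear function which is nonconstant on $B$. Let $E_h$ consist of $h(S)$ together with the values taken by $h$, over $\{|z|\le1\}$, at its critical points on $\wt Z$ and on the compact hypersurfaces of $\wt Z$. The irreducible compact hypersurfaces form a locally finite collection, since they are components of the proper analytic set where $d\varpi$ has rank at most $1$. Hence $E_h$ has no accumulation point outside $h(S)$. So $E_h$ is compact and polar.

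We claim that $\Phi$ extends to $\wt Z\cap\{h\notin E_h\}$. By $(*)$, there is a largest open set $W\subset\C\sm E_h$ such that $\Phi$ extends to $\wt Z\cap h^{-1}(W)$, and $W$ contains all large $t$. Suppose that $W\ne\C\sm E_h$. Since $\C\sm E_h$ is connected, there is a disk $W_0\subset W$ with a boundary point $t_0\notin W\cup E_h$. Call a point of $Z_{t_0}$ good if the restriction of $\Phi$ to $h^{-1}(W_0)$ extends meromorphically to a neighborhood of it. The good points form an open set, which contains all points with $|z|>1$.

This set is also closed. Near a limit point with $|z|\le1$, take coordinates $(t,u)\in\De\times U$ with $t=h$ and $U$ a polydisk. After an automorphism of $U$, we may assume that $(t_0,0)$ is good. Then $\Phi$ is defined on a complete Reinhardt domain
$$(W_1\times U)\cup(W_2\times U')\,.$$
Here $W_1\subset W_0$ is a small disk with $t_0\in\d W_1$, $W_2$ is a slightly larger concentric disk, and $U'$ is a small polydisk about $0$. The envelope of holomorphy is the logarithmically convex hull, which contains $\bar W_1\times U$. By Ivashkovich's theorem, all points of $\{t_0\}\times U$ are good.

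Since $t_0\notin E_h$, every connected component of $Z_{t_0}$ has points with $|z|>1$. So all points of $Z_{t_0}$ are good. The local extensions are unique, and they glue near the compact set $Z_{t_0}\cap\{|z|\le2\}$. Together with $(*)$, this gives $t_0\in W$. This contradiction proves the claim.

Consider now the pairs $(y,p(\zeta))$, where $\zeta$ is a point of the graph of the extended $\Phi$ and $y$ lies in the corresponding cycle. By Remmert's theorem they form an analytic subset of $M_h\times X$, where $M_h=\{h\circ\pi\notin E_h\}$. Over $M^+\cap M_h$ this subset equals $\Gamma$. The component containing this part of $\Gamma$ is proper and of degree one over the connected manifold $M_h$. So it is the graph of a meromorphic map $M_h\to X$.

Closed pluripolar sets do not disconnect a connected manifold. Hence these maps, for the various $h$, agree with one another and with $f$. So $f$ extends outside $\pi^{-1}(\Sigma)$, where
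$$\Sigma=\pi(K)\cap\bigcap_hh^{-1}(E_h)\,.$$
Let $b\notin S$. Since $S$ has Hausdorff dimension zero, $h(b)\notin h(S)$ for almost every linear $h$. We choose such functions $h_1,\dots,h_q$ as coordinates. Each $E_{h_i}$ is finite near $h_i(b)$, so $b$ is not an accumulation point of $\Sigma$. \qed

\section{Examples and open questions}

Kato \cite{Ka} showed that maps from a two-dimensional shell to a compact three-fold can have large singular sets. By twisting a Fuchsian quotient of a domain in $\PP^3$ over $\PP^{n-2}$, we obtain an example with target of dimension $n+1$ for every $n$.

\begin{prop}\label{sharp}
For each $n\ge2$ there are a compact complex manifold $X$ of dimension $n+1$, a circle $K\subset\C^n$, and a meromorphic map $f:\C^n\sm K\to X$ which extends to no neighborhood of any point of $K$.
\end{prop}

\begin{proof}
Let $Q$ be the $\PP^3$-bundle over $\PP^{n-2}$ consisting of the pairs $([A],\ell)$, where $\ell\subset\C^{n-1}$ is a line and $A$ is a nonzero $2\times n$ matrix whose rows lie in $\C\oplus\ell$. Let $D\subset Q$ be the open set where $\Re(AA^*)$ is positive definite. The map $([A],\ell)\mapsto\Re(AA^*)$ sends $D$ properly to the space of positive definite matrices modulo scalars, which is the hyperbolic plane. It is equivariant for the action of $PSL_2(\R)$ by left multiplication. Hence a torsion-free cocompact Fuchsian group acts freely and properly discontinuously on $D$, with compact quotient $X$.

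For $(t,w)\in\C\times\C^{n-1}$, put
$$F(t,w)=\left(\left[\begin{matrix}i(1+t)&iw\\1-t&w\end{matrix}\right],\ [w]\right).$$
This map to $Q$ becomes holomorphic on the blow-up of $\{w=0\}$. The rows of the matrix are linearly dependent over $\R$ exactly on $K=\{|t|=1,\ w=0\}$. So $F$ induces a meromorphic map $f:\C^n\sm K\to X$. If $f$ extended near $(t,0)\in K$, then $f(t,\zeta w)$ would have a limit as $\zeta\to0$, for fixed $w\ne0$. Its lift $F(t,\zeta w)$ would then converge in $D$. But its limit lies in $Q\sm D$.
\end{proof}

Composing this map with the projection $\C^n\times\PP^1\to\C^n$ shows that dominance cannot be dropped in Theorem \ref{convex}. The function $e^{1/z}$ shows that $\dim B\ge2$ is needed. The next example shows that $\Sigma$ cannot always be taken finite, in contrast with the Stein case.

\begin{prop}\label{infinite}
Let $B$ be the unit ball in $\C^2$, let $E=\C^*/2^\Z$, and put
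$$\Sigma=\{0\}\cup\{(2^{-k},0):k\ge1\}\,.$$
There is a locally biholomorphic map from $(B\sm\Sigma)\times E$ to a compact complex three-fold which extends meromorphically to no neighborhood of any point of $\Sigma\times E$.
\end{prop}

\begin{proof}
Let $H$ be the blow-up of the Hopf surface $(\C^2\sm\{0\})/2^\Z$ at the class of $(1,0)$. Let $L$ be the line bundle of the exceptional curve, with its canonical section $s$. Let $X$ be the quotient by $2^\Z$ of the complement of the zero section in $L$. It is a principal $E$-bundle over $H$. Put $f(z,[w])=[w\,s([z])]$. Along $z=(2^{-k}+\zeta,0)$, the section $s$ has a simple zero at $\zeta=0$. So the fiber coordinate of $f$ in $E$ has no limit as $\zeta\to0$, for any fixed $w$. Thus $f$ does not extend at any point over $(2^{-k},0)$, and therefore not at any point over $0$.
\end{proof}

We conjecture that the set $S$ of Proposition \ref{polar} is always finite. This would remove the alternatives (a)--(c) from Theorem \ref{main}, and the hypothesis on the singularities of $B$ from Theorem \ref{convex}. The difficulty lies in Step 3 of \S4. A closed holomorphic $1$-form on $X$ may descend to a form with nonzero local periods along a positive-dimensional singular locus of the parameter space, and such a form is not controlled by (\ref{mixed}). We also do not know whether Theorem \ref{convex} holds without the K\"ahler hypothesis on $M$.

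\end{document}
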